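# A short proof of Tsygan's theorem on the $A_\infty$ action of the fundamental groupoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsygan showed that the fundamental groupoid of a symplectic manifold acts, up to coherent homotopy, on the standard complex of two equivariant modules over the extended Fedosov algebra. We prove this theorem, and its general form for Lie groupoids, from three identities checked on a single generator and one induction. The proof also gives an ordinary global $A_\infty$ action where the original construction gives a twisted one.

## 1. Introduction

Let $(M,\omega)$ be a symplectic manifold with an $\mathrm{Sp}^4$-structure. Let $\mathcal A_M^\bullet$ be the sheaf of forms with values in its extended Fedosov algebra, recalled in §5. The fundamental groupoid $\pi_1(M)$ acts on $\mathcal A_M^\bullet$ up to inner automorphisms. The morphism complexes of Tsygan's microlocal category come from the following result. Numbering in [T] refers to the arXiv text.

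**Theorem 1** (Tsygan [T, Theorem 7.2]). *For any two differential graded $\mathcal A_M^\bullet$-modules $\mathcal V^\bullet,\mathcal W^\bullet$ with a compatible action of $\pi_1(M)$ and a compatible connection, the standard complex $\mathcal C^\bullet(\mathcal V^\bullet,\mathcal A_M^\bullet,\mathcal W^\bullet)$ has a natural $A_\infty$ action of $\pi_1(M)$.*

There are two versions: one with curvature $R=\omega/i\hbar$, and one with $R=0$ when $[\omega]$ vanishes on $\pi_2(M)$. We prove both, together with the general theorem for Lie groupoids [T, Theorem 6.21].

**The known proof.** The only proof I know in this generality is Tsygan's. It has five stages.

1. Define homotopies $\phi(c_1,\dots,c_m)$ for all tuples of units, with a coboundary formula and a twisted shuffle product formula (Lemmas 6.1 and 6.2).
2. Assemble them into a resolution of the group algebra, and map the cobar–bar resolution into it (Lemma 6.3).
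3. Modify the operators and re-establish the identities in the presence of a connection (6.7–6.11).
4. Since the required lifts of paths exist only locally, study changes of lifts (6.13–6.16) and glue the results into a *twisted* $A_\infty$ action (Remark 5.11 and §16).
5. Construct the action on $\mathcal A_M^\bullet$ from groupoids of twisted bundles (§14).

**What is new.** We adjoin to a curved algebra $A$ a free variable $\epsilon$ of degree $-1$ with
$$D\epsilon=1+\epsilon R\epsilon .$$
Cochains become bimodule maps out of $A\langle\epsilon\rangle$. A change of connection becomes the substitution $\epsilon\mapsto\epsilon(1-\alpha\epsilon)^{-1}$. The derivation $\epsilon\mapsto\epsilon\otimes\epsilon$ contracts the complex that contains all the obstructions.

These facts and one induction replace stages 1–3. A partition of unity replaces stage 4 and gives an untwisted action, independent of choices up to $A_\infty$ isomorphism. A single Hom formula replaces stage 5. We take only definitions from [T]. The one external theorem is the existence of Fedosov's connection, which is needed to state Theorem 1.

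**Credit.** For $R=0$, the description of the bar complex as $A\langle\epsilon\rangle$ is due to Drinfeld; see [He, §3.1]. The map $\epsilon\mapsto\epsilon\otimes\epsilon$ is the usual coproduct of the bar complex; see [GHW, §5]. Constructing higher homotopies recursively from a contraction is classical [W]. Guccione and Guccione [GG] do this for crossed products of ordinary algebras, with no connection or curvature. Elias and Hogancamp [EH] prove a related lifting lemma. For curved algebras and changes of connection, see [PP].

## 2. Definitions and the general theorem

### 2.1. The standard complex

Let $k$ be a graded-commutative dg ring. Everything is graded and $k$-linear, with the Koszul sign rule, except that the operators $D$ obey the Leibniz rule over $k$.

A *curved algebra* is a unital algebra $A$ with a derivation $D$ of degree one and an element $R\in A^2$ such that $D^2=[R,-]$ and $DR=0$. Curved modules and curved $(A,A')$-bimodules carry an operator $D$ obeying the Leibniz rule, with $D^2v=Rv$ and $D^2b=Rb-bR'$ respectively. The bimodule maps between two curved bimodules form a complex, with differential
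$$\partial t=Dt-(-1)^{|t|}tD.$$

For curved modules $V,W$, the bimodule $N=\operatorname{Hom}_k(V,W)$ is curved. The *standard complex* is
$$C(V,A,W)=\prod_{m\ge0}\operatorname{Hom}_k(A[1]^{\otimes m},N).$$
Its differential combines the Hochschild differential, $D$, and insertion of $R$ [T, Definition 6.19]. We fix signs as follows, where $e_j=\sum_{i\le j}(|a_i|+1)$:
$$
\begin{aligned}
(\partial\varphi)(a_1,\dots,a_m)={}&D\big(\varphi(a_1,\dots,a_m)\big)-(-1)^{|\varphi|}\Big[(-1)^{|a_1||\varphi|}a_1\varphi(a_2,\dots,a_m)\\
&+\sum_{j=1}^{m-1}(-1)^{e_j}\varphi(\dots,a_ja_{j+1},\dots)-(-1)^{e_{m-1}}\varphi(a_1,\dots,a_{m-1})a_m\\
&-\sum_{j=1}^{m}(-1)^{e_{j-1}}\varphi(\dots,Da_j,\dots)+\sum_{j=0}^{m}(-1)^{e_j}\varphi(\dots,a_j,R,a_{j+1},\dots)\Big].
\end{aligned}\tag{1}
$$
For $m=0$ the bracket is just $\varphi(R)$.

### 2.2. Smooth families

Let $\mathcal G\rightrightarrows M$ be a Lie groupoid. As in [T, §5.7], every manifold $S$ carries a sheaf $\mathcal O_S$ of graded-commutative dg rings, and the sheaves $\mathcal A,\mathcal V,\mathcal W$ on $M$ come with inverse images along smooth maps. In Theorem 1, $\mathcal O_S=\Omega^\bullet_{\mathbb K,S}$ is the sheaf of forms with Novikov coefficients.

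A *point* $x$, or an *arrow* $g:y\to x$, means a smooth map from a manifold $S$ to $M$, or to $\mathcal G$. We put $k=\mathcal O_S$, $A_x=x^*\mathcal A$, and so on, and do all algebra in sheaves on $S$. The inverse image of the standard complex is $C_x=C(V_x,A_x,W_x)$; compare [T, Remark 6.20].

A family of sections or maps indexed by arrows is *smooth* if it is compatible with pullback in $S$. All given data are smooth, so anything defined from them by a fixed formula is smooth. It suffices to use open subsets of the manifolds of composable tuples, and the face maps between them. For a discrete groupoid, take $S$ to be a point.

An *$A_\infty$ action* [T, Definition 6.18] is a smooth family of $k$-linear maps $T(g_1,\dots,g_n):C_y\to C_x$ of degree $1-n$, for $n\ge1$ and $g_1\cdots g_n:y\to x$, such that
$$
[\partial,T(g_1,\dots,g_n)]=\sum_{j=1}^{n-1}(-1)^j\Big(T(\dots,g_jg_{j+1},\dots)-T(g_1,\dots,g_j)\,T(g_{j+1},\dots,g_n)\Big).\tag{2}
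$$

### 2.3. Actions up to inner automorphisms

The data of [T, §5] are algebra isomorphisms $T_g:A_y\to A_x$, units $c=c(g,h)\in A_x^0$, and elements $\alpha(g)\in A_x^1$, satisfying
$$
\begin{gathered}
T_gDT_g^{-1}=D+[\alpha(g),-],\qquad T_gR_y=R_x+D\alpha(g)+\alpha(g)^2,\\
T_gT_h=\operatorname{Ad}_cT_{gh},\qquad c(g,h)\,c(gh,l)=T_g(c(h,l))\,c(g,hl),\\
\alpha(g)+T_g\alpha(h)=c\,\alpha(gh)\,c^{-1}-Dc\cdot c^{-1}.
\end{gathered}\tag{3}
$$
A compatible module is a curved module with isomorphisms $T_g:V_y\to V_x$ such that $T_g(av)=T_g(a)T_g(v)$, $T_gT_h=c\,T_{gh}$ and $T_gDT_g^{-1}=D+\alpha(g)$.

These are the axioms of a crossed product. Put $B_g=A_xu_g$, with
$$u_ga=T_g(a)u_g,\qquad Du_g=-\alpha(g)u_g,\qquad u_gu_h=c(g,h)u_{gh},\qquad u_gv=T_gv.$$
The first line of (3) says that $B_g$ is a curved $(A_x,A_y)$-bimodule. The second says that the product is well defined and associative. The third is its Leibniz rule. To allow the $u_g$ to exist only locally, we use the following definition.

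**Definition.** An *action up to inner automorphisms* is a smooth family of curved $(A_x,A_y)$-bimodules $B_g$ with associative isomorphisms $B_g\otimes_{A_y}B_h\to B_{gh}$ commuting with $D$. We require that locally on $\mathcal G$ there is a *frame*: a section $u\in B_g^0$ that is a basis of $B_g$ both as a left and as a right module. A *compatible module* is a curved module with associative isomorphisms $B_g\otimes_{A_y}V_y\to V_x$ commuting with $D$.

A frame determines $T_u$ and $\alpha$ by $ua=T_u(a)u$ and $Du=-\alpha u$, and these satisfy the first line of (3). Global frames give exactly the data (3). The local lifts of [T, §5.8.1] are local frames, and a change of lift is a change of frame $u\mapsto bu$.

Tsygan prescribes the first operator of the action to be $\mathcal T_u=\exp(\iota_\alpha)T_u$. Explicitly,
$$
\begin{aligned}
(T_u\varphi)(a_1,\dots,a_m)&=u\,\varphi(T_u^{-1}a_1,\dots,T_u^{-1}a_m)\,u^{-1},\\
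(\mathcal T_u\varphi)(a_1,\dots,a_m)&=\sum_{r_0,\dots,r_m\ge0}(T_u\varphi)(\alpha^{\otimes r_0},a_1,\alpha^{\otimes r_1},\dots,a_m,\alpha^{\otimes r_m}).
\end{aligned}\tag{4}
$$
For this sum to make sense, we take all frames to satisfy $\alpha^{\otimes r}=0$ for large $r$. This is automatic when $\alpha=0$, and when $\alpha$ is a differential one-form, since the tensor product is over $\mathcal O_S$. Remark 6 treats arbitrary $\alpha$.

**Theorem 2.** *Let $\mathcal G$ act on $\mathcal A$ up to inner automorphisms, and let $\mathcal V,\mathcal W$ be compatible modules.*

**(a)** *Given global frames $u_g$, the standard complex has an $A_\infty$ action with $T(g)=\mathcal T_{u_g}$.*

**(b)** *Suppose frames exist only locally, $\mathcal G$ is Hausdorff and paracompact, and $\mathcal O$ is an algebra over the de Rham complex. Then the standard complex has an $A_\infty$ action, and $T(g)$ is homotopic to $\mathcal T_u$ wherever a frame $u$ is defined.*

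**(c)** *These actions are strictly functorial in $\mathcal V$ and $\mathcal W$. Any two of them are related by an $A_\infty$ isomorphism whose leading term is the identity.*

Part (a) is [T, Theorem 6.21]. For discrete groupoids it gives [T, Theorems 6.4, 6.6 and 6.12].

## 3. Three identities

### 3.1. The algebra $Q$

Let $Q=A\langle\epsilon\rangle$ be obtained from $A$ by freely adjoining, over $k$, a variable $\epsilon$ of degree $-1$. Extend $D$ to a derivation of $Q$ by $D\epsilon=1+\epsilon R\epsilon$. Then
$$D^2\epsilon=(1+\epsilon R\epsilon)R\epsilon-\epsilon R(1+\epsilon R\epsilon)=[R,\epsilon].$$
The derivations $D^2$ and $[R,-]$ agree on generators, so $Q$ is a curved algebra with curvature $R$.

For a curved $A$-bimodule $P$, let $I(P)$ be the complex of $A$-bimodule maps $\psi:Q\to P$ with $\psi(1)=0$.

**Lemma 3.** *The formula $\varphi(a_1,\dots,a_m)=(-1)^{e_m}\psi(\epsilon a_1\epsilon\cdots a_m\epsilon)$ identifies $I(N)$ with $C(V,A,W)$. It commutes with $\partial$, and $|\psi|=|\varphi|+1$.*

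*Proof.* As a graded bimodule, $Q$ is the direct sum of $A$ and the free bimodules on the $k$-modules of words $\epsilon a_1\epsilon\cdots a_m\epsilon$, for $m\ge0$. This gives the bijection.

Apply $D$ to such a word. It replaces $a_j$ by $Da_j$ with sign $-(-1)^{e_{j-1}}$. For $0\le j\le m$, it replaces the $(j+1)$st $\epsilon$ by $1+\epsilon R\epsilon$ with sign $(-1)^{e_j}$. The summand $1$ gives the Hochschild terms of (1), and the summand $\epsilon R\epsilon$ gives the insertions of $R$. ∎

### 3.2. The contraction

**Lemma 4.** *Let $Q'\supset A$ be a curved algebra whose derivation extends $D$ and whose curvature is $R$. Let $f:Q\to Q'$ be a closed bimodule map of degree zero with $f(1)=1$. Then $f$ determines a $k$-linear operator $H$ of degree $-1$ on $I(Q')$ with $\partial H+H\partial=1$.*

*Proof.* Let $\Delta:Q\to Q\otimes_AQ$ be the derivation of degree $-1$ with $\Delta(A)=0$ and $\Delta\epsilon=\epsilon\otimes\epsilon$. We claim that
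$$(D\Delta+\Delta D)(q)=1\otimes q-q\otimes1.\tag{5}$$
Both sides are derivations vanishing on $A$, so it suffices to take $q=\epsilon$. There the left side is
$$(1+\epsilon R\epsilon)\otimes\epsilon-\epsilon\otimes(1+\epsilon R\epsilon)+\epsilon\otimes\epsilon R\epsilon-\epsilon R\epsilon\otimes\epsilon=1\otimes\epsilon-\epsilon\otimes1.$$

For $t\in I(Q')$, define a bimodule map $\tilde t:Q\otimes_AQ\to Q'$ and an element $Ht\in I(Q')$ by
$$\tilde t(q\otimes q')=(-1)^{|t||q|}f(q)\,t(q'),\qquad Ht=(-1)^{|t|}\,\tilde t\circ\Delta.$$
Since $f$ is closed, $\partial\tilde t=\widetilde{\partial t}$. Hence (5) gives
$$(\partial Ht+H\partial t)(q)=\tilde t(1\otimes q-q\otimes1)=t(q),$$
because $f(1)=1$ and $t(1)=0$. ∎

### 3.3. Change of connection

For $g:y\to x$ and a curved $A_y$-bimodule $P$, put
$${}^gP=B_g\otimes_{A_y}P\otimes_{A_y}B_g^{-1},\qquad B_g^{-1}=\operatorname{Hom}_{A_y}(B_g,A_y).$$
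A frame $u$ has a dual basis $u^{-1}$, with $D(u^{-1})=u^{-1}\alpha$. Every local section of ${}^gP$ is uniquely of the form $upu^{-1}$. A bimodule map $t$ induces the map ${}^gt(upu^{-1})=u\,t(p)\,u^{-1}$, and $\partial({}^gt)={}^g(\partial t)$.

The structure isomorphisms give the following identifications. They commute with $D$ and do not depend on frames.

* ${}^g({}^hP)={}^{gh}P$, associatively, by $u(u'pu'^{-1})u^{-1}=(uu')p(uu')^{-1}$.
* ${}^gN_y=N_x$, by reading $upu^{-1}$ as the composite $V_x\to V_y\to W_y\to W_x$. This is compatible with the previous identification.
* ${}^gQ_y$ is a curved algebra containing ${}^gA_y=A_x$, with curvature $R_x$ and product $(uqu^{-1})(uq'u^{-1})=uqq'u^{-1}$.

**Lemma 5.** *Given a frame $u$, define elements of ${}^gQ_y$ by*
$$\eta=u\epsilon u^{-1},\qquad \xi=\eta+\eta\alpha\eta+\eta\alpha\eta\alpha\eta+\cdots.$$
*The algebra map $f_u:Q_x\to{}^gQ_y$ that fixes $A_x$ and sends $\epsilon$ to $\xi$ commutes with $D$. The operator $\psi\mapsto{}^g\psi\circ f_u$ from $C_y$ to $C_x$ is $\mathcal T_u$.*

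*Proof.* The sum is finite, and $\xi=(1-\eta\alpha)^{-1}\eta=\eta(1-\alpha\eta)^{-1}$. Using $T_uR_y=R_x+D\alpha+\alpha^2$, we get
$$D\eta=1-\alpha\eta-\eta\alpha+\eta(T_uR_y)\eta=(1-\eta\alpha)(1-\alpha\eta)+\eta(R_x+D\alpha)\eta.$$
Differentiate $(1-\eta\alpha)\xi=\eta$ and multiply on the right by $1-\alpha\eta$. The result is
$$(1-\eta\alpha)(D\xi)(1-\alpha\eta)=D\eta-\eta(D\alpha)\eta=(1-\eta\alpha)(1-\alpha\eta)+\eta R_x\eta.$$
Thus $D\xi=1+\xi R_x\xi$, so $f_u$ commutes with $D$.

Expanding ${}^g\psi(\xi a_1\xi\cdots a_m\xi)$ gives (4). No signs arise, because $|\alpha|+1$ is even. ∎

## 4. Proof of Theorem 2

For $g:y\to x$, let $E_g$ be the complex of $A_x$-bimodule maps $Q_x\to{}^gQ_y$. Let $I_g=I({}^gQ_y)$ be the subcomplex of maps vanishing at $1$. For $s\in E_g$, $t\in E_h$ and $\psi\in C_y=I(N_y)$, define
$$s*t=(-1)^{|s||t|}\;{}^gt\circ s\in E_{gh},\qquad s*\psi=(-1)^{|s||\psi|}\;{}^g\psi\circ s\in C_x.$$
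This is composition written in the opposite order. It is therefore associative and satisfies the Leibniz rule for $\partial$.

It suffices to find $t(g_1,\dots,g_n)\in E_{g_1\cdots g_n}$ satisfying (2), with $\partial t$ on the left and $*$ as the product. Then
$$T(g_1,\dots,g_n)\psi=t(g_1,\dots,g_n)*\psi\tag{6}$$
is an $A_\infty$ action. The induction needs only the following input:

> $(\dagger)$ Smooth families of closed elements $f_g\in E_g^0$ with $f_g(1)=1$, and of contractions $H_g$ of $I_g$.

### The induction, and part (a)

Smooth families $s(g_1,\dots,g_n)\in E_{g_1\cdots g_n}$, $n\ge1$, form the usual convolution dg algebra. The total degree $\|s\|$ is the arity $n$ plus the degree of the values, and
$$
\begin{aligned}
(st)(g_1,\dots,g_n)&=\sum_{j=1}^{n-1}(-1)^{j\|t\|}s(g_1,\dots,g_j)*t(g_{j+1},\dots,g_n),\\
(\mathbf ds)(g_1,\dots,g_n)&=\partial s(g_1,\dots,g_n)+(-1)^{\|s\|}\sum_{j=1}^{n-1}(-1)^js(\dots,g_jg_{j+1},\dots).
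\end{aligned}
$$
Equation (2) reads $\mathbf dt+t^2=0$, with $\|t\|=1$. Write $t_n$ for the component of arity $n$. Call $t$ *normalized* if $t_1(g)$ sends $1$ to $1$ and each $t_n$ with $n\ge2$ takes values in $I$.

Set $t_1(g)=f_g$. Let $n\ge2$, and suppose that $t=t_1+\dots+t_{n-1}$ is normalized and that $F=\mathbf dt+t^2$ vanishes in arities below $n$. The identity $\mathbf dF=Ft-tF$, read in arity $n$, gives $\partial F_n=0$.

Moreover, $F_n$ takes values in $I$. For $n=2$, both $f_{gh}$ and $f_g*f_h$ send $1$ to $1$. For $n>2$, every term of $F_n$ contains some $t_j$ with $j\ge2$ and so vanishes at $1$.

Put $t_n=-HF_n$. It takes values in $I$, and $\partial t_n=-F_n$. Adding it to $t$ removes $F_n$ and changes no lower component of $F$. This completes the induction. Explicitly,
$$
t(g_1,\dots,g_n)=H_{g_1\cdots g_n}\sum_{j=1}^{n-1}(-1)^j\Big(t(\dots,g_jg_{j+1},\dots)-t(g_1,\dots,g_j)*t(g_{j+1},\dots,g_n)\Big).\tag{7}
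$$

Given global frames, Lemma 5 supplies $f_g=f_{u_g}$ and Lemma 4 supplies $H_g$. Lemma 5 also gives $T(g)=\mathcal T_{u_g}$. This proves (a).

### Part (b)

Cover $\mathcal G$ by open sets carrying frames. Let $f_i$ and $H_i$ be the local maps and contractions given by Lemmas 5 and 4. Let $\rho_i$ be a subordinate partition of unity on $\mathcal G$, pulled back to $S$. Put $f'=\sum\rho_if_i$ and $H'=\sum\rho_iH_i$. Then
$$\partial H'+H'\partial=1+\nu,\qquad\nu=\sum d\rho_i\cdot H_i.$$
This equation shows that $\nu$ commutes with $\partial$. The $H_i$ are $k$-linear, so every term of $\nu^r$ contains a product of $r$ one-forms. Hence $\nu^r=0$ for $r>\dim S$.

It follows that $H=H'(1+\nu)^{-1}$ is a contraction of $I_g$. Since $f'(1)=1$, the cocycle $\partial f'$ lies in $I_g$. So $f=f'-H\partial f'$ is closed and satisfies $f(1)=1$. This is $(\dagger)$, and the induction gives the action.

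For any local frame $u$, the difference $f-f_u$ is a cocycle in $I_g$, so it equals $\partial H(f-f_u)$. Thus $T(g)$ is homotopic to $\mathcal T_u$.

### Part (c)

The family $t$ does not depend on the modules. Morphisms of compatible modules act on $I(N)$ by postcomposition, which commutes with (6).

Let $t,t'$ be any two normalized solutions, and adjoin a unit to the convolution algebra. We seek $U=1+v_1+v_2+\cdots$ of total degree zero, with all $v_n$ taking values in $I$, such that
$$G:=\mathbf dU+t'U-Ut=0.$$
For any such $U$, the element $G$ takes values in $I$ and satisfies $\mathbf dG+t'G+Gt=0$. If $G$ vanishes in arities below $n$, this gives $\partial G_n=0$. Replacing $v_n$ by $v_n-HG_n$ then removes $G_n$. Induction produces $U$, and its image under (6) is an $A_\infty$ isomorphism with leading term the identity. ∎

## 5. Proof of Theorem 1

It remains to construct the action of $\pi_1(M)$ on $\mathcal A_M^\bullet$ up to inner automorphisms, which is [T, Proposition 7.1].

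**The algebra.** The extended Weyl algebra [T, §4.1] is a completed crossed product of the Weyl algebra, with $\hbar$ inverted, by the covering group $\mathrm{Sp}^4$ of the symplectic group. Its scalars are the Novikov field $\mathbb K$. Let $\mathbf A_S$ be the sheaf of $\mathbb K$-forms on $S$ with values in this fixed algebra. We use only that $\mathbf A_S$ is a dg algebra over $\Omega^\bullet_{\mathbb K,S}$ in which smooth maps $S\to\mathrm{Sp}^4$, and the scalars $e^{F/i\hbar}$ for real smooth $F$, are units of degree zero.

The $\mathrm{Sp}^4$-structure is a cocycle $\gamma_{jl}$ lifting the transition functions of $TM$ on a cover $\{U_j\}$. Fedosov's theorem [F] provides one-forms $\theta_j$, with values in $\frac1{i\hbar}$ times the Weyl algebra, such that
$$d+\theta_j=\gamma_{jl}(d+\theta_l)\gamma_{jl}^{-1},\qquad d\theta_j+\theta_j^2=\omega/i\hbar.$$
By definition, $\mathcal A_M^\bullet$ is glued from the $\mathbf A_{U_j}$ by $\operatorname{Ad}\gamma_{jl}$, and $D=d+[\theta_j,-]$.

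**The case $R=\omega/i\hbar$.** Glue the right modules $\mathbf A_{U_j}$ by left multiplication by $\gamma_{jl}$. This gives a locally free right $\mathbf A_M$-module $L$ of rank one, with connection $D=d+\theta_j$ of curvature $\omega/i\hbar$. Its endomorphism algebra is $\mathcal A_M^\bullet$.

For an arrow $g:y\to x$ of $\pi_1(M)$, both $L_y$ and $L_x$ are modules over the same algebra $\mathbf A_S$. Put
$$B_g=\operatorname{Hom}_{\mathbf A_S}(L_y,L_x),\tag{8}$$
with the induced connection and with composition as the product. This is an action up to inner automorphisms. In local trivializations, every smooth map $\gamma:S\to\mathrm{Sp}^4$ is a frame, with
$$\alpha=-d\gamma\cdot\gamma^{-1}-x^*\theta_j+\operatorname{Ad}_\gamma(y^*\theta_l).$$
These are the lifts and the one-forms of [T, §§7.2 and 14.2].

**The case $R=0$.** We may assume $M$ is connected. If $[\omega]$ vanishes on $\pi_2(M)$, the Hurewicz theorem shows that $\omega$ pulls back to an exact form $d\lambda$ on the universal cover $\widetilde M$. Give the pullback $\widetilde L$ of $L$ the flat connection $D-\lambda/i\hbar$. This does not change the connection on its endomorphisms.

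An arrow $g$ locally lifts to a pair of maps $\tilde x,\tilde y:S\to\widetilde M$. Define $B_g$ by (8), using $\widetilde L_{\tilde y}$ and $\widetilde L_{\tilde x}$. Another lift differs by a deck transformation $\sigma$. Write $\sigma^*\lambda-\lambda=dF_\sigma$, and identify the two definitions by
$$b\longmapsto e^{(F_\sigma(\tilde x)-F_\sigma(\tilde y))/i\hbar}\,b.$$
This map commutes with $D$ and with composition. It does not depend on the additive constant in $F_\sigma$, so these identifications satisfy the cocycle condition. We obtain the action with $R=0$.

**Conclusion.** In both cases each $\alpha$ is a differential one-form. The manifold $\pi_1(M)$ covers $M\times M$, so it is Hausdorff and paracompact. Theorem 2(b) gives the $A_\infty$ action, and Theorem 2(c) gives its naturality. ∎

An ordinary action is a twisted action with trivial Čech data, so the twisted form of the theorem in [T, §16.3] follows as well. Over a contractible chart $U$, global frames exist on $\pi_1(U)$. By the proof of (c), our action restricts there to one isomorphic to the action of (a), whose first operator is exactly $\exp(\iota_{\alpha(g)})T_g$.

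## 6. Remarks

**Remark 6 (arbitrary $\alpha$).** For an abstract curved algebra with no nilpotence condition on $\alpha$, the series (4) need not be defined on the product complex. It is defined on the subcomplex of cochains that vanish for large $m$, and Theorem 2(a) holds there.

To see this, complete $Q$ and $Q\otimes_AQ$ with respect to the number of letters $\epsilon$, and use continuous maps throughout, with $N$ discrete. Then $I(N)$ is this subcomplex, the series $\xi$ converges, and $D$, $\Delta$, $f_u$ and $\tilde t$ are continuous. The proof is otherwise unchanged.

**Remark 7 (the first homotopy).** Suppose $A$ is ungraded and $D$, $R$ and $\alpha$ vanish. Put $c=c(g,h)$ and $\eta=u_{gh}\epsilon u_{gh}^{-1}$. Then $f_{gh}(\epsilon)=\eta$ and $(f_g*f_h)(\epsilon)=c\eta c^{-1}$. For a cochain $\varphi$ that vanishes whenever an argument is $1$, formula (7) gives
$$(T(g,h)\varphi)(a_1,\dots,a_m)=(-1)^{|\varphi|}\sum_{j=0}^m(-1)^j(T_{gh}\varphi)(a_1,\dots,a_j,c,c^{-1}a_{j+1}c,\dots,c^{-1}a_mc)\,c^{-1}.$$
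Up to the sign convention, this is Tsygan's operator $\phi(c(g,h))T_{gh}$ [T, Remark 6.5]. The theorem does not prescribe the higher operators, and we do not claim that ours agree with his term by term.
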